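\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\title[Berry-Esseen type estimates for rotated matrices]{Berry-Esseen Type Estimates in Total Variation for Sums of Randomly Rotated Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of independently rotated $N\times N$ matrices $A_1,\dots,A_n$ are the matrix model of the free additive convolution. We prove that, after centering and normalization, the law of such a sum is within total variation distance $C(|\sum_i \Tr A_i^3|+\sum_i\Tr A_i^4)$ of the Gaussian ensemble, for all $N$, all $n$, and all spectra. For polynomially small summands we determine the distance up to $o(1)$: it is an explicit function of the free cumulants. For copies of a bounded matrix with generic spectrum, equal weights require $n\gg N^2$ summands, whereas weights drawn from the unit sphere require only $n\gg N$. This is a Klartag-Sodin theorem for the law of the whole matrix.
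\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Sums of randomly rotated matrices}
For $N\ge2$, let $\cH$ be the space of traceless real symmetric ($\beta=1$) or Hermitian ($\beta=2$) $N\times N$ matrices with inner product $\langle x,y\rangle:=\frac{\beta N}{2}\Tr(xy)$. The standard Gaussian vector $G$ of $\cH$ is the traceless GOE or GUE matrix, scaled so that its spectral distribution tends to Wigner's semicircle law $\omega$. Given $A_1,\dots,A_n\in\cH$ and independent Haar distributed orthogonal or unitary matrices $U_1,\dots,U_n$, we consider
\begin{align}\label{S}
S:=U_1A_1U_1^*+\dots+U_nA_nU_n^*,\qquad \sum_{i=1}^n\Tr A_i^2=\E\Tr G^2 .
\end{align}
The normalization says that $S$ and $G$ have the same covariance. Our aim is to determine the total variation distance $\TV(S,G):=\sup_B|\mathbb P(S\in B)-\mathbb P(G\in B)|$.

The question originates in the free central limit theorem. Let $\mu_i$ be the spectral distribution of $A_i$. By Voiculescu's theorem \cite{V}, the spectral distribution of $S$ approaches $\mu_1\boxplus\dots\boxplus\mu_n$ as $N\to\infty$. The Kolmogorov distance $\Delta$ between this convolution and $\omega$ was estimated by Kargin \cite{Ka}, Chistyakov and G\"otze \cite{CG}, and Neufeld \cite{Ne}. Recently, Maejima and Sakuma \cite{MS} bounded it by a multiple of the third Lyapunov fraction, which here is $\sum_i\tr|A_i|^3$ with $\tr:=N^{-1}\Tr$. For finite $N$, local spectral statistics of such sums have been studied in detail; see for instance \cite{BES,JP}. None of these results says when \emph{all} statistics of $S$ agree with those of $G$.

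That question is well understood for Wishart matrices, whose summands have rank one. They become Gaussian exactly when $n\gg N^3$, by Jiang and Li \cite{JL} and Bubeck, Ding, Eldan, and R\'acz \cite{BDER}; see also \cite{BG,Me}. R\'acz and Richey \cite{RR} computed the limiting distance for $n\asymp N^3$. Kunisky, Moore, and Wein \cite{KMW} treated related sums of matrices and tensors by means of finite free cumulants, for tests given by polynomials of low degree. There are also general entropic central limit theorems under a Poincar\'e inequality \cite{CFP,Fa}. They require summands of finite Fisher information or an additional Gaussian smoothing, whereas each summand in \eqref{S} is carried by a null set.

Our first result has no assumption on $N$, $n$, or the spectra.

\begin{theorem}\label{T1}
There is an absolute constant $C>0$ such that every sum of the form \eqref{S} satisfies
\[
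\TV(S,G)\le C\left(\Big|\sum_{i=1}^n\Tr A_i^3\Big|+\sum_{i=1}^n\Tr A_i^4\right).
\]
\end{theorem}

In particular, $\TV(S,G)\le C\sum_i\Tr|A_i|^3$. Thus the free Berry-Esseen bound, with $\tr$ replaced by $\Tr$, controls the law of the entire matrix. For equal summands of rank one, we recover the condition $n\gg N^3$.

Our second result identifies the distance itself. Let $\kappa_k:=\sum_i\kappa_k(\mu_i)$ be the $k$-th free cumulant of $\mu_1\boxplus\dots\boxplus\mu_n$, and let $\|\cdot\|$ be the operator norm.

\begin{theorem}\label{T2}
Fix $\varepsilon>0$. As $N\to\infty$, we have
\[
\TV(S,G)=\erf\Big(\frac{\lambda}{\sqrt8}\Big)+o(1),\qquad \lambda^2:=\frac{\beta N^2}{2}\sum_{k\ge3}\frac{\kappa_k^2}{k},
\]
uniformly over all sums \eqref{S} with $\max_i\|A_i\|\le N^{-\varepsilon}$.
\end{theorem}

In this range, $S$ is asymptotically Gaussian if and only if $\lambda\to0$, and asymptotically singular to $G$ if and only if $\lambda\to\infty$. Moreover, both terms in Theorem \ref{T1} have the optimal order. For equal real summands of rank one and $n/N^3\to c$, the limit is $\erf((48c)^{-1/2})$, as for the Wishart matrices in \cite{RR}.

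\subsection{Weighted sums}
Klartag and Sodin \cite{KS} discovered that weights drawn from the uniform measure $\sigma_{n-1}$ on $\mathbb S^{n-1}$ improve the rate in the classical central limit theorem from $n^{-1/2}$ to $n^{-1}$. For matrices, this effect lowers the number of summands needed. Given $A\in\cH$ with $\Tr A^2=\E\Tr G^2$, $\theta\in\mathbb S^{n-1}$, and $\rho\in(0,1)$, set
\[
S_\theta:=\sum_{i=1}^n\theta_iU_iAU_i^*,\qquad
\mathcal F:=\Big\{\theta\in\mathbb S^{n-1}:\Big|\sum_i\theta_i^3\Big|+\sum_i\theta_i^4\le\frac{7}{\rho n}\Big\}.
\]

\begin{kor}\label{C1}
{\rm(a)} We have $\sigma_{n-1}(\mathcal F)\ge1-\rho$. For all $\theta\in\mathcal F$, all $N$, and all $A$,
\[
\TV(S_\theta,G)\le\frac{C\tr A^4}{\rho}\,\frac Nn .
\]
{\rm(b)} Let $N\to\infty$ and $c\in(0,\infty)$. Suppose that $\|A\|$ stays bounded and that the spectral distribution of $A$ tends to $\mu$. For equal weights and $n/N^2\to c$, the distance $\TV(S_\theta,G)$ tends to $\erf(\lambda/\sqrt8)$ with $\lambda^2=\beta\kappa_3(\mu)^2/(6c)$. For $n/N\to c$, it converges in law under $\sigma_{n-1}$ to $\erf(\lambda/\sqrt8)$ with
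\[
\lambda^2=\frac{\beta}{2c^2}\Big(5\kappa_3(\mu)^2Z^2+\frac94\kappa_4(\mu)^2\Big),\qquad Z\sim\mathcal N(0,1).
\]
\end{kor}

Neufeld \cite{Ne} studied the scalar counterpart, the distribution $\mu_\theta$ of a weighted sum of free copies of $\mu$. For most $\theta$, she proved the rate $n^{-1/2}$ in Kolmogorov distance. Assuming six moments, she also proved the rate $n^{-1}$ in a pseudometric that ignores the spectral edges. The estimate behind Theorem \ref{T1} remains effective for fixed $n$ and $N\to\infty$, and gives the following by-product.

\begin{kor}\label{C2}
Let $\mu$ have mean zero, unit variance, and finite fourth moment $m_4(\mu)$. There is $n_{\rho,\mu}$ such that $\Delta(\mu_\theta,\omega)\le Cm_4(\mu)/(\rho n)$ for all $n\ge n_{\rho,\mu}$ and $\theta\in\mathcal F$.
\end{kor}

The proofs have two main ingredients. The first is a Stam type inequality for orbits (Lemma \ref{stam}). It shows that sums of rotated matrices smooth like Gaussian noise, with constants independent of $N$. The second is a cumulant expansion for one summand (Lemma \ref{one}). There, derivatives of equivariant maps are read as divided differences, which bounds the remainder by $\Tr A^4$ instead of $N\|A\|^4$.

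\subsection*{Organization}
Section \ref{s2} collects facts on orbits and invariant tensors. Section \ref{s3} contains the main estimate. Theorem \ref{T1} is proved in Section \ref{s4}, Theorem \ref{T2} and Corollary \ref{C1} in Section \ref{s5}, and Corollary \ref{C2} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We write $[N]:=\{1,\dots,N\}$, $(N)_k:=N(N-1)\cdots(N-k+1)$, and $m_k(A):=\tr A^k$. The Euclidean norm on $\cH$ and its tensor powers is $|\cdot|$, and tensors are identified with multilinear forms. The $L^2$ norm of a random variable is $\|\cdot\|_2$. Constants $C$ are absolute and constants $C_k$ depend only on $k$. The matrix $G$ is independent of all rotations.

\subsection{Orbits}
The dimension of $\cH$ is $d=(N-1)(1+\beta N/2)\le N^2$. Invariance and equivariance refer to conjugation by $O(N)$ or $U(N)$. Invariant polynomials are polynomials in the traces of powers. In particular, invariant symmetric operators on $\cH$ are scalar. Hence $X=UAU^*$ has mean zero and covariance $v\,\mathrm{Id}$, where
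\[
v=v(A):=|A|^2/d,\qquad \tfrac34v\le m_2(A)\le\tfrac98v .
\]
With $X_i:=U_iA_iU_i^*$ and $v_i:=v(A_i)$, the normalization in \eqref{S} reads $\sum_iv_i=1$.

Define $\Gamma_Xb:=[X,[X,b]]$ for $b\in\cH$. For $j\neq l$, let $\cH_{jl}\subset\cH$ be the $\beta$-dimensional space of matrices supported at $(j,l)$ and $(l,j)$. If $A=\diag(a_1,\dots,a_N)$, then $\Gamma_A$ equals $(a_j-a_l)^2$ on $\cH_{jl}$ and vanishes on diagonal matrices. Taking traces gives
\begin{align}\label{gamma}
\E\Gamma_X=2v\,\mathrm{Id},\qquad \E\Gamma_X^2\le11\,m_4(A)\,\mathrm{Id}.
\end{align}
Let $K$ run through a Hilbert-Schmidt orthonormal basis of the Lie algebra of the group. Then
\begin{align}\label{gamma2}
\Gamma_X=\frac2{\beta N}\sum_K[K,X]\otimes[K,X].
\end{align}
The law of $X$ is unchanged if $U$ is taken from $SO(N)$ or $SU(N)$. These groups satisfy a Poincar\'e inequality with constant $C/N$ in the Hilbert-Schmidt metric \cite[Chapter 5]{Mec}. By \eqref{gamma2}, every smooth tensor-valued $F$ therefore satisfies
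\begin{align}\label{poin}
\E|F(X)-\E F(X)|^2\le C\|A\|^2\,\E|\nabla F(X)|^2 .
\end{align}
For $\Psi:\cH\to\cH$, we regard $\nabla^k\Psi$ as the form $\langle x_0,\nabla^k\Psi[x_1,\dots,x_k]\rangle$. If $\Psi$ is equivariant, then $|\nabla^k\Psi|$ is constant on orbits.

The cumulant tensors $\cK_k(Y):=\nabla^k\log\E e^{\langle Y,\cdot\rangle}(0)$ are additive for independent vectors. Differentiating the Laplace transform shows that, for polynomial maps $P$,
\begin{align}\label{cum}
\E\langle X,P(X)\rangle=\sum_{k\ge1}\frac1{k!}\big\langle\cK_{k+1}(X),\E\nabla^kP(X)\big\rangle .
\end{align}

\subsection{Cyclic tensors and divided differences}
For $k\geq1$ and $\mathbf j=(j_0,\dots,j_k)\in[N]^{k+1}$, define
\[
\vartheta_{\mathbf j}(x_0,\dots,x_k):=\Re\big[(x_0)_{j_kj_0}(x_1)_{j_0j_1}\cdots(x_k)_{j_{k-1}j_k}\big].
\]
For distinct indices, we have $|\vartheta_{\mathbf j}|^2=\beta^{-1}N^{-k-1}$. Let $\Theta_{k+1}:=\sum_{\mathbf j}\vartheta_{\mathbf j}$, and let $\Theta'_{k+1}$ be the sum over tuples of distinct indices. The symmetrization $T_k$ of $\Theta_k$ is the symmetric tensor of the polynomial $\Tr x^k$.

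\begin{lem}\label{cyc}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] $|\Theta_k|\le C_k$ and $|\Theta_k-\Theta_k'|\le C_kN^{-1/2}$.
\item[(b)] For $0<p<k$, the norm of $T_k$ as an operator $\cH^{\otimes p}\to\cH^{\otimes(k-p)}$ is at most $C_k/N$.
\item[(c)] For $k\ge3$, we have $k!\,|T_k|^2\to2k/\beta$ as $N\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider $\Tr(x_1\cdots x_k)$ on all complex matrices. Restricting to $\cH$ and taking real parts does not increase the norms in question. In the orthonormal basis of rescaled matrix units, this form has one entry $(2/\beta N)^{k/2}$ for each labeling of the vertices of a $k$-cycle. At most $C_kN^{k-1}$ labelings are not injective, which gives (a).

Split the edges of the cycle into two non-empty classes. Then $b\ge2$ vertices meet both classes. The associated matrix is block diagonal, indexed by the labels of these vertices, and each block is constant with $N^{k-b}$ entries. Its norm is at most $C_kN^{-b/2}$, which gives (b).

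Finally, $\Theta'_k(x,\dots,x)$ is multilinear in the coordinates of $x$, and each of the $(N)_k/2k$ cycles in $[N]$ occurs $2k$ times. The sum of its squared coefficients is thus $2k\beta^{-1}(N)_kN^{-k}$. This sum is $k!$ times the squared norm of the symmetrization of $\Theta_k'$, so (c) follows from (a).
\end{proof}

Let $\Psi:\cH\to\cH$ be smooth and equivariant, and let $A=\diag(a_j)\in\cH$ have distinct entries. Since $\Psi(A)$ commutes with diagonal sign matrices, we have $\Psi(A)=\diag(\psi_j)$. Let $\psi[j_0,\dots,j_k]$ be the divided difference of the values $\psi_j$ at the nodes $a_{j_0},\dots,a_{j_k}$. Sample $j_0,j_1,\dots$ from $[N]$ without replacement and set
\[
D_k:=N\psi[j_0,\dots,j_k].
\]
The next lemma rests on a variant of the Daletskii-Krein formula.

\begin{lem}\label{dd}
For $1\le k\le N/2$, we have $\E D_k^2\le 2^{k+1}|\nabla^k\Psi(A)|^2/k!$. If moreover $\E\nabla^k\Psi(X)=0$, then $|\E D_k|\le C_kN^{-1/2}|\nabla^k\Psi(A)|$.
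\end{lem}

\begin{proof}
Fix distinct $j_0,\dots,j_k$ and $x_l\in\cH_{j_{l-1}j_l}$, and put $B_s:=A+\sum_{l=1}^ks_lx_l$. For small $s$, the spectrum of $B_s$ is simple. Hence $\Psi(B_s)=q_s(B_s)$ for a unique polynomial $q_s$ of degree less than $N$, which is smooth in $s$ and depends only on the orbit of $B_s$. Changing the sign of one $s_l$ amounts to conjugating by a diagonal sign matrix, so $q_s$ is even in each $s_l$. We may therefore replace $q_s$ by $q_0$ when computing $\partial_{s_1}\cdots\partial_{s_k}$ at $s=0$. Expanding the powers of $B_s$ gives
\[
\big(\nabla^k\Psi(A)[x_1,\dots,x_k]\big)_{j_0j_k}=\psi[j_0,\dots,j_k]\prod_{l=1}^k(x_l)_{j_{l-1}j_l}.
\]
Thus $\nabla^k\Psi(A)$ equals $\beta N\psi[\mathbf j]\vartheta_{\mathbf j}$ on $\cH_{j_kj_0}\otimes\cH_{j_0j_1}\otimes\dots\otimes\cH_{j_{k-1}j_k}$, and
\begin{align}\label{pair}
\langle\vartheta_{\mathbf j},\nabla^k\Psi(A)\rangle=N^{-k}\psi[\mathbf j].
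\end{align}
Take each $\mathbf j$ up to reversal and permute the last $k$ arguments of $\vartheta_{\mathbf j}$. This produces $k!(N)_{k+1}/2$ orthogonal forms satisfying \eqref{pair}. Bessel's inequality and $(N)_{k+1}\ge2^{-k}N^{k+1}$ give the first claim.

For the second, the invariant function $\langle\Theta_{k+1},\nabla^k\Psi\rangle$ has mean zero on the orbit and hence vanishes at $A$. By \eqref{pair}, $\langle\Theta'_{k+1},\nabla^k\Psi(A)\rangle=(N)_{k+1}N^{-k-1}\E D_k$. Now apply Lemma \ref{cyc}(a).
\end{proof}

\section{An estimate for the Fisher information}\label{s3}

A random vector $Y\in\cH$ has the \emph{score} $\xi$ if $\xi$ is a square integrable function of $Y$ with $\E\nabla g(Y)=\E[g(Y)\xi]$ for all bounded smooth $g$ with bounded derivatives. Then $\E\xi=0$. For invariant $Y$, the score is equivariant and has covariance $J(Y)\,\mathrm{Id}$ for a number $J(Y)>0$. The relative Fisher information is $I(Y):=\E|Y-\xi|^2$. A \emph{test field} is a smooth equivariant map $f:\cH\to\cH$ that is bounded together with each of its derivatives. By density and averaging over the group, invariant vectors satisfy
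\begin{align}\label{dual}
I(Y)^{1/2}=\sup\big\{\E[\langle Y,f(Y)\rangle-\dv f(Y)]: f\text{ a test field},\ \|f(Y)\|_2\le1\big\}.
\end{align}

\begin{prop}\label{main}
Let $r\ge4$ and $M\ge r-1$ be integers. Let $W=\sum_iX_i+\sqrt t\,G$ with $t>0$ and $t+\sum_iv_i=1$. Put
\[
\delta:=\max_i\|A_i\|,\quad L:=\sum_im_4(A_i),\quad \mathcal R:=N\delta^{r-4}\Big(L+2^{-M}\sum_im_8(A_i)^{1/2}\Big),
\]
and assume that
\begin{align}\label{H}
\delta\le1/80,\qquad ML\log(M/t)\le2^{-9}.
\end{align}
If $N\ge2M+2$, then every test field $f$ satisfies
\begin{align}\label{stein}
\Big|\E[\langle W,f(W)\rangle-\dv f(W)]-\sum_{k=3}^{r-1}\frac{\langle\cK_k(W),\E\nabla^{k-1}f(W)\rangle}{(k-1)!}\Big|\le C_r\mathcal R\|f(W)\|_2,
\end{align}
and we have
\begin{align}\label{fisher}
I(W)^{1/2}\le C_r\Big(\sum_{k=3}^{r-1}|\cK_k(W)|+\mathcal R\Big).
\end{align}
For $N<2M+2$, both bounds hold with $N\mathcal R$ in place of $\mathcal R$.
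\end{prop}

Since $m_8(A)\le Nm_4(A)^2$, we have $\mathcal R\le2N\delta^{r-4}L$ whenever $M\ge\log_2N$. The proof of the proposition is divided into three parts.

\subsection{Smoothing by orbits}
An orbit has no score, but one can integrate by parts in its tangent directions. We combine this with the projection argument of Stam and Blachman \cite{Bl}.

\begin{lem}\label{stam}
Let $Y$ be invariant, have a score, and be independent of $X=UAU^*$. Then $Y+X$ has a score, and
\[
J(Y+X)\le\frac1d\Tr_{\cH}\Big(\frac1{J(Y)}+\frac{\Gamma_A}4\Big)^{-1}.
\]
\end{lem}

\begin{proof}
Let $A=\diag(a_j)$ and $x^U:=UxU^*$, and denote the matrix units by $E_{jl}$. For a unit vector $e\in\cH_{jl}$, the skew-Hermitian matrix $K:=e_{lj}E_{lj}-e_{jl}E_{jl}$ satisfies
\[
[K,A]=(a_j-a_l)e,\qquad [K,e]=\tfrac2{\beta N}(E_{ll}-E_{jj}).
\]
The expectation $\E[g(X)e^U]$ is unchanged under $U\mapsto U\exp(sK)$. Differentiating at $s=0$, we get
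\[
(a_j-a_l)\,\E\big[\langle\nabla g(X),e^U\rangle e^U\big]=\tfrac2{\beta N}\,\E\big[g(X)(E_{jj}-E_{ll})^U\big].
\]
Let $w_{jl}=-w_{lj}$ be real numbers. Let $\Pi$ be the operator that equals $w_{jl}(a_j-a_l)$ on $U\cH_{jl}U^*$ and vanishes on the orthogonal complement of these spaces. Summation yields $\E[\Pi\nabla g(X)]=\E[g(X)\nu^U]$ with $\nu:=\diag(\frac2N\sum_lw_{jl})$. By the Cauchy-Schwarz inequality, $|\nu|^2\le4\beta\sum_{j<l}w_{jl}^2$.

Now write $\nabla g=(\mathrm{Id}-\Pi)\nabla g+\Pi\nabla g$. If $\xi$ is the score of $Y$, it follows that $Y+X$ has the score $\E[(\mathrm{Id}-\Pi)\xi+\nu^U\mid Y+X]$. The two terms inside are uncorrelated. With $J:=J(Y)$, we obtain
\[
d\,J(Y+X)\le(N-1)J+\beta\sum_{j<l}\Big(J\big(1-w_{jl}(a_j-a_l)\big)^2+4w_{jl}^2\Big).
\]
The minimum of $J(1-wu)^2+4w^2$ over $w$ is $(J^{-1}+u^2/4)^{-1}$, which proves the claim.
\end{proof}

To control higher derivatives, we place one derivative on each of several independent blocks. This device is used in dimension one in \cite{BCG}.

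\begin{lem}\label{blocks}
In the setting of Proposition \ref{main}, let $\Phi_i(x):=\E f(x+W-X_i)$. Then $\Phi_i$ is smooth and equivariant, and
\[
|\nabla^k\Phi_i(A_i)|\le(32k)^{k/2}\|f(W)\|_2,\qquad 1\le k\le M.
\]
\end{lem}

\begin{proof}
We claim that $W-X_i$ is distributed as a sum of independent terms, among which are invariant vectors $Y_1,\dots,Y_k$ with $J(Y_l)\le32k$. If $t\ge1/4$, it suffices to split the Gaussian part.

Let $t<1/4$. Call $j$ \emph{good} if $m_4(A_j)\le4Lv_j$. The other indices carry total variance at most $1/4$, so the good ones carry at least $1/2$. Since $m_4(A_j)\ge(\frac34v_j)^2$, a good index has $v_j\le8L$. By \eqref{H}, we can choose $k$ disjoint sets of good indices different from $i$, each of total variance at least $1/(4k)$. We build $Y_l$ by starting with a Gaussian of variance $t/k$ and adding the summands of the $l$-th set one by one.

Let $h$ and $h'$ be the values of $1/J$ before and after adding $X_j$. Lemma \ref{stam} and \eqref{gamma} give $h/h'\le1-\varrho(h)$, where
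\[
\varrho(h):=\frac1d\Tr_\cH\frac{\Gamma_{A_j}}{4h+\Gamma_{A_j}}\ge\frac{v_j}{2h}-\frac{11m_4(A_j)}{16h^2}.
\]
In particular, $h'\ge h$. If $h\ge h_0:=16L$, then $\varrho(h)\ge v_j/(4h)$ and $h'-h\ge v_j/4$. If $h<h_0$, then $\log(h'/h)\ge\varrho(h_0)\ge v_j/(4h_0)$. In both cases, $h+h_0\log h$ grows by at least $v_j/4$. So the final value of $h$ either exceeds $1$ or satisfies
\[
h\ge\frac1{16k}-16L\log\frac kt\ge\frac1{32k}.
\]
This proves the claim.

Let $\xi_l$ be the score of $Y_l$. Integrating by parts once in each $Y_l$, we find
\[
\nabla^k\Phi_i(A_i)=\E\big[f(A_i+W-X_i)\otimes\xi_1\otimes\dots\otimes\xi_k\big].
\]
The coordinates of $\xi_1\otimes\dots\otimes\xi_k$ are orthogonal in $L^2$ and have second moments at most $(32k)^k$. By equivariance, $\|f(A_i+W-X_i)\|_2=\|f(W)\|_2$. Bessel's inequality ends the proof.
\end{proof}

\subsection{Expansion for one summand}
\begin{lem}\label{one}
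Let $r\ge4$, $M\ge r-1$, $N\ge2M+2$, and $\|A\|\le1/80$. Let $\Phi:\cH\to\cH$ be smooth and equivariant with $|\nabla^k\Phi(A)|\le(32k)^{k/2}$ for $r-1\le k\le M$. Then
\[
\Big|\E\langle X,\Phi(X)\rangle-\sum_{k=1}^{r-2}\frac{\langle\cK_{k+1}(X),\E\nabla^k\Phi(X)\rangle}{k!}\Big|\le C_rN\|A\|^{r-4}\big(m_4+2^{-M}m_8^{1/2}\big),
\]
where $m_k=m_k(A)$. For $N<2M+2$, this holds with an additional factor $N$.
\end{lem}

\begin{proof}
By homogeneity in $\Phi$ and continuity, we may assume that $A=\diag(a_j)$ has distinct entries.

\subsubsection*{Step 1: Removing a polynomial}
There is a unique polynomial map $P$ of degree at most $r-2$ such that $\Psi:=\Phi-P$ satisfies $\E\nabla^k\Psi(X)=0$ for $0\le k\le r-2$, because these equations are triangular. By uniqueness, $P$ is equivariant. By \eqref{cum}, the difference to be estimated equals
\[
\E\langle X,\Psi(X)\rangle=\langle A,\Psi(A)\rangle=\tfrac{\beta N}2\,\E[a_{j_0}D_0].
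\]
We have $\nabla^k\Psi=\nabla^k\Phi$ for $k\ge r-1$. Iterating \eqref{poin}, as in \cite{Fa}, gives
\[
|\nabla^k\Psi(A)|\le C_r\|A\|^{r-1-k},\qquad 0\le k\le r-2.
\]
In particular, $|\langle A,\Psi(A)\rangle|\le C_rN\|A\|^r$. As $\|A\|^4\le Nm_4$, this settles the case $N<2M+2$. From now on, let $N\ge2M+2$. Lemma \ref{dd} yields
\begin{align}\label{Dk}
\begin{split}
|\E D_k|&\le C_rN^{-1/2}\|A\|^{r-1-k},\qquad 1\le k\le r-2,\\
\|D_k\|_2&\le20^k,\qquad r-1\le k\le M .
\end{split}
\end{align}

\subsubsection*{Step 2: Summation by parts}
Let $k<M$ and let $w$ be a function of $j_0,\dots,j_k$. Put $w_q:=\E[w\mid j_0,\dots,j_q]$ and $w_{-1}:=\E w$. We claim that
\begin{align}\label{parts}
\begin{split}
\E[wD_k]&=\E w\;\E D_k+\E[w^+D_{k+1}],\\
w^+&:=\sum_{q=0}^k\frac{N-k-1}{N-q}\,w_q\,(a_{j_q}-a_{j_{k+1}}).
\end{split}
\end{align}
Indeed, $(a_{j_q}-a_{j_{k+1}})D_{k+1}=D_k-\tilde D_k$, where $\tilde D_k$ arises from $D_k$ by replacing $j_q$ with $j_{k+1}$. Moreover, $(N-q)w_{q-1}$ is the sum of $w_q(j_0,\dots,j_{q-1},l)$ over $l\notin\{j_0,\dots,j_{q-1}\}$. Split this sum according to whether $l\in\{j_q,\dots,j_k\}$. By exchangeability and the symmetry of $D_k$,
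\[
(N-q)\E[w_{q-1}D_k]=(k+1-q)\E[w_qD_k]+(N-k-1)\E[w_q\tilde D_k].
\]
Hence $\E[(w_q-w_{q-1})D_k]=\frac{N-k-1}{N-q}\E[w_q(D_k-\tilde D_k)]$. Summing over $q$ gives \eqref{parts}.

Set $w^{(0)}:=a_{j_0}$ and $w^{(k+1)}:=(w^{(k)})^+$. Conditioning on at most $N/2$ indices at most doubles the absolute moments of the remaining nodes. By induction and Young's inequality,
\[
|w^{(k)}|\le C_k\Big(\tr|A|^{k+1}+\sum_{l=0}^k|a_{j_l}|^{k+1}\Big).
\]
Since $\E w^{(0)}=0$, repeated use of \eqref{parts} gives
\[
\E[a_{j_0}D_0]=\sum_{k=1}^{r-2}\E w^{(k)}\,\E D_k+\E[w^{(r-1)}D_{r-1}].
\]
By \eqref{Dk}, each term of the sum is bounded by $C_rN^{-1/2}m_2\|A\|^{r-2}$. This is at most $C_r\|A\|^{r-4}m_4$, because $m_2^2\le m_4$ and $\|A\|^4\le Nm_4$.

\subsubsection*{Step 3: The remainder}
Let $V_k:=\E[D_k^2\mid j_0]^{1/2}$. By symmetry,
\begin{align}\label{rem}
|\E[w^{(r-1)}D_{r-1}]|\le C_r\|A\|^{r-4}\,\E\big[(m_4+a_{j_0}^4)V_{r-1}\big].
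\end{align}
We show that $V_{r-1}$ is nearly bounded, even at outlying eigenvalues. For $r-1\le k<M$, we have
\[
D_k=N\psi[j_1,\dots,j_{k+1}]+(a_{j_0}-a_{j_{k+1}})D_{k+1}.
\]
The conditional law of $(j_1,\dots,j_{k+1})$ given $j_0$ is at most twice its unconditional law. Thus \eqref{Dk} implies $V_k\le\sqrt2\cdot20^k+V_{k+1}/40$. Iteration gives $V_{r-1}\le C_r(1+2^{-M}20^{-M}V_M)$, where $\|V_M\|_2\le20^M$. Inserting this into \eqref{rem} and using the Cauchy-Schwarz inequality, we obtain the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Let $\|f(W)\|_2=1$. By Lemma \ref{blocks}, Lemma \ref{one} applies to each $\Phi_i$ and $A_i$. We have
\[
\E\langle X_i,\Phi_i(X_i)\rangle=\E\langle X_i,f(W)\rangle,\qquad \E\nabla^k\Phi_i(X_i)=\E\nabla^kf(W),
\]
and $\cK_2(X_i)=v_i\,\mathrm{Id}$. Summing over $i$ and adding $\E\langle\sqrt t\,G,f(W)\rangle=t\,\E\dv f(W)$, we get \eqref{stein}. Lemma \ref{blocks} also gives $|\E\nabla^kf(W)|\le(32k)^{k/2}$, so \eqref{fisher} follows from \eqref{dual}. \qed

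\section{Rate of convergence in total variation: Proof of Theorem \ref{T1}}\label{s4}

For $S$ as in \eqref{S}, define $\delta$ and $L$ as before and set
\[
W_u:=\sqrt u\,S+\sqrt{1-u}\,G,\qquad u\in[0,1].
\]
Condition \eqref{H} allows a very small Gaussian part. A crude integration by parts of Malliavin type is therefore enough to remove it.

\begin{lem}\label{reg}
If $\delta\le1$ and $0<t\le1/2$, then
\[
0\le\TV(S,G)-\TV(W_{1-t},G)\le N^2e^{-1/(22L)}+CN^4\sqrt t .
\]
\end{lem}

\begin{proof}
The first inequality holds because Markov kernels contract $\TV$. Since $\TV(\sqrt{1-t}\,G,G)\le CNt$, it suffices to bound $\TV(S,S+\sqrt\tau G)$ for $\tau:=t/(1-t)$.

Let $\Gamma:=\sum_i\Gamma_{X_i}$, and let $\gamma$ be its smallest eigenvalue. As in \cite{AW}, the Golden-Thompson inequality and \eqref{gamma} give, for $s>0$,
\[
\E\Tr_\cH e^{-s\Gamma}\le d\prod_i\big\|\E e^{-s\Gamma_{X_i}}\big\|\le d\exp\big(-2s+\tfrac{11}2s^2L\big).
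\]
With $s=1/(11L)$, we get $\mathbb P(\gamma<1)\le N^2e^{-1/(22L)}$.

Put $\chi:=\min\{1,(2\gamma-1)_+\}$ and $R:=\chi\Gamma^{-1}$, with $R:=0$ if $\chi=0$. Let $\partial_{i,K}$ be the derivative along $U_i\mapsto\exp(sK)U_i$, for $K$ as in \eqref{gamma2}. The operator $R$ is a Lipschitz function of $\Gamma$, with $\|R\|\le2$ and $\|\partial_{i,K}R\|\le C\|A_i\|^2$. For $b\in\cH$ and smooth $g$ with $|g|\le1$, identity \eqref{gamma2} gives
\[
\chi\langle\nabla g(S),b\rangle=\frac2{\beta N}\sum_{i,K}\langle[K,X_i],Rb\rangle\,\partial_{i,K}\big(g(S)\big).
\]
After integration by parts on the group, the expectation of this expression is
\[
-\frac2{\beta N}\sum_K\E\Big[g(S)\Big(\langle[K,[K,S]],Rb\rangle+\sum_i\langle[K,X_i],(\partial_{i,K}R)b\rangle\Big)\Big].
\]
There are at most $N^2$ matrices $K$. Moreover, $\E|S|\le N$, $|[K,X_i]|\le2\sqrt N\|A_i\|$, and $\sum_i\|A_i\|^3\le CN$. So the expectation has modulus at most $CN^3|b|$. Applying this to translates of $g$, we obtain $|\E[\chi g(S+b)]-\E[\chi g(S)]|\le CN^3|b|$. Averaging over $b=\sqrt\tau G$ gives $\TV(S,S+\sqrt\tau G)\le\mathbb P(\gamma<1)+CN^4\sqrt\tau$.
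\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eta:=|\sum_i\Tr A_i^3|+NL$. We may assume that $\eta$ is smaller than a suitable absolute constant. Choose
\[
r:=4,\qquad M:=\lceil\log_2N\rceil+3,\qquad t:=L^{12}.
\]
We have $\delta^4\le\eta$ and $N\le1/L$, hence $ML\log(M/t)\le CL\log^2(1/L)$. So $W_{1-t}$ satisfies \eqref{H}. The case $N<2M+2$ occurs only for bounded $N$.

Every invariant symmetric $3$-tensor is a multiple of $T_3$, and $\langle\cK_3(S),T_3\rangle=\sum_i\Tr A_i^3$. For $N=2$, we have $T_3=0$. For $N\ge3$, we have $T_3\ne0$, so $|T_3|$ is bounded below by Lemma \ref{cyc}(c). In both cases, $|\cK_3(S)|\le C\eta$. Thus \eqref{fisher} gives $I(W_{1-t})^{1/2}\le C\eta$. By Pinsker's inequality and the Gaussian logarithmic Sobolev inequality,
\[
\TV(W_{1-t},G)\le\tfrac12I(W_{1-t})^{1/2}\le C\eta .
\]
The error in Lemma \ref{reg} is at most $L^{-2}e^{-1/(22L)}+CL^2\le C\eta$.
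\end{proof}

\begin{rem}
By rescaling, Theorem \ref{T1} holds without the normalization in \eqref{S} if $|\sum_i\Tr A_i^2-\E\Tr G^2|$ is added inside the bracket. Conditioning on the spectra then extends it to all independent invariant random elements of $\cH$, with the expectation of the bracket as the bound. This includes the traceless part of a Wishart matrix.
\end{rem}

\section{Exact asymptotics: Proofs of Theorem \ref{T2} and Corollary \ref{C1}}\label{s5}

\subsection{Cumulant tensors and free cumulants}
The following lemma is a form of the known expansion of spherical integrals \cite{Co,CS}. We include a proof because we need uniformity in the spectrum. We write $\kappa_k(A)$ for the free cumulants of the spectral distribution of $A$.

\begin{lem}\label{free}
For $k\ge3$, $N\ge C_k$, and $A\in\cH$, we have
\[
\Big|\frac{\cK_k(X)}{k!}-\frac{\beta N\kappa_k(A)}{2k}\,T_k\Big|\le C_k\,m_2(A)\|A\|^{k-2}.
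\]
\end{lem}

\begin{proof}
For self-adjoint $B$, not necessarily traceless, write
\[
Z(B):=\E e^{\langle X,B\rangle}=\exp\Big(\frac{\beta N^2}2\sum_kF_k(B)\Big)
\]
near $B=0$, with $F_k$ homogeneous of degree $k$. For $k\le N$, the term $F_k$ is a unique polynomial in $y_l:=\tr B^l$, $1\le l\le k$. Put $y_0:=1$.

On matrix-valued functions of $B$, let $\partial:=\sum_ee\,\partial_e$, where $e$ runs through an orthonormal basis of the self-adjoint matrices. Then $\tr\partial^sZ=m_s(A)Z$, and
\[
\partial B^a=\sum_{b+c=a-1}\Big(y_bB^c+\frac{2-\beta}NB^{a-1}\Big),\qquad \partial y_l=\frac{2l}{\beta N^2}B^{l-1}.
\]
So on polynomials in $B$ and $y$ of bounded degree, we have $\partial=\partial_0+O(1/N)$, where $\partial_0(g(y)B^a):=g(y)\sum_{b+c=a-1}y_bB^c$. Furthermore, $V:=Z^{-1}\partial Z=\sum_kV_k$ with $V_k=\sum_ll\,(\partial F_k/\partial y_l)B^{l-1}$, and
\begin{align}\label{eig}
\tr(\partial+V)^s1=m_s(A).
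\end{align}
For $1\le s\le k$, the part of degree $k-s$ in \eqref{eig} expresses $\tr\partial^{s-1}V_k$ through $m_k(A)$ and through words containing at least two factors $V_{k_1},V_{k_2},\dots$ with $k_1+k_2+\dots=k$.

The linear map $F_k\mapsto(\tr\partial_0^{s-1}V_k)_{s\le k}$ is injective. Indeed, if $y_s$ is the variable of largest index occurring in $F_k$, then $\tr\partial_0^{s-1}V_k=s\,\partial F_k/\partial y_s\ne0$. For $N\ge C_k$, the map defined with $\partial$ therefore has a left inverse that differs from a fixed one by $O(1/N)$. By induction on $k$, each coefficient of $F_k$ is a linear combination of products $m_{l_1}(A)\cdots m_{l_p}(A)$ with all $l_a\ge2$ and $\sum_al_a=k$, and the numerical coefficients converge at rate $O(1/N)$. Each such product is bounded by $m_2(A)\|A\|^{k-2}$.

The limit solves \eqref{eig} with $\partial_0$ in place of $\partial$, identically in the moments of $A$. Let $c_l/l$ be the limiting coefficient of $y_l$ in $F_l$, and set $y_1=y_2=\dots=0$. Then $\partial_0$ becomes the backward shift on polynomials in $B$, and $m_s(A)$ is the constant term of $(\partial_0+\sum_lc_lB^{l-1})^s1$. This is the free moment-cumulant relation in Voiculescu's form \cite[Lecture 21]{NS}, so $c_l=\kappa_l(A)$.

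Finally, $y_1=0$ on $\cH$, and the tensor of $N^2y_{l_1}\cdots y_{l_p}$ has norm at most $C_kN^{2-p}$ by Lemma \ref{cyc}(a). Hence the terms with $p\ge2$ and the $O(1/N)$ correction to the term with $p=1$ both obey the stated bound.
\end{proof}

\subsection{A Gaussian computation}
For a differential operator $\cE$ on $\cH$ with constant coefficients, let $H(\cE)$ be the polynomial in $G$ determined by $\E[\cE F(G)]=\E[F(G)H(\cE)]$. For symmetric $Q$, the variable $H(\langle Q,\nabla^k\rangle)$ is the multiple Wiener integral of $Q$ and has variance $k!|Q|^2$. The next lemma is an instance of the contraction method of Nualart and Peccati; see \cite{NP}.

\begin{lem}\label{wick}
Fix $r$ and $\ell$. Let $\cE_1,\dots,\cE_\ell$ be linear combinations of the operators $\langle T_k,\nabla^k\rangle$, $3\le k<r$, with bounded coefficients, and let $Y_a:=H(\cE_a)$. As $N\to\infty$, the joint moments of the $Y_a$ differ by $o(1)$ from those of a Gaussian vector with the same covariance. Moreover, $H(\cE_1\cdots\cE_\ell)$ differs by $o(1)$ in $L^2$ from the Wick polynomial $:\!Y_1\cdots Y_\ell\!:$ formed with this covariance. In particular,
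\[
\|H(\cE_1\cdots\cE_\ell)\|_2\le\sqrt{\ell!}\,\prod_a\|Y_a\|_2+o(1).
\]
\end{lem}

\begin{proof}
By multilinearity, we may assume that each $\cE_a$ involves a single tensor $T_{k_a}$. The product formula \cite[Theorem 2.7.10]{NP} writes $Y_1H(\cE_2\cdots\cE_\ell)$ as a sum over all ways of contracting arguments of $T_{k_1}$ with arguments of the other tensors. Set aside the empty contraction and the complete contractions of $T_{k_1}$ with one tensor of the same order. In every other term, two tensors share a non-empty set of arguments that is a proper subset for at least one of them. Such a term has norm $O(1/N)$ by Lemma \ref{cyc} and the Cauchy-Schwarz inequality. Hence
\[
H(\cE_1\cdots\cE_\ell)=Y_1H(\cE_2\cdots\cE_\ell)-\sum_{a\ge2}\E[Y_1Y_a]\,H\Big(\prod_{b\ne1,a}\cE_b\Big)+o(1)
\]
in $L^2$, and by hypercontractivity in every $L^p$ with $p<\infty$. This is the recursion for Wick polynomials, which proves the second claim. The left-hand side has mean zero for all $\ell\geq1$ and all choices of operators, so the moments are asymptotically Gaussian. For a Gaussian vector, $\|:\!Y_1\cdots Y_\ell\!:\|_2^2$ is the permanent of the covariance matrix. This gives the last bound.
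\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Fix $r\ge4$ with $(r-2)\varepsilon>1$. The moment-cumulant formula gives
\begin{align}\label{kap}
|\kappa_k(A)|\le16^km_2(A)\|A\|^{k-2}.
\end{align}
So the terms with $k\ge r$ contribute $o(1)$ to $\lambda^2$. Define
\[
\lambda(u)^2:=\frac{\beta}2\sum_{k=3}^{r-1}\frac{u^k(N\kappa_k)^2}k .
\]
By passing to subsequences, it suffices to treat two cases: all $N\kappa_k$ with $3\le k<r$ converge, or $\lambda(1)\to\infty$. In Steps 1--3 we assume the former and denote the limit of $\lambda(u)$ by $\lambda_*(u)$.

\subsubsection*{Step 1: An evolution equation}
Set $u_0:=1-N^{-10}$, $M:=\lceil\log_2N\rceil+r$, and
\[
Q_k:=\frac{\beta N\kappa_k}{2k}T_k,\qquad \cD_u:=\sum_{k=3}^{r-1}u^{k/2}\langle Q_k,\nabla^k\rangle .
\]
The norms $|Q_k|$ are bounded, and $|\cK_k(S)/k!-Q_k|\to0$ by Lemma \ref{free}. Since $L\le2N^{-2\varepsilon}$, Proposition \ref{main} applies to $W_u$ for all $0<u\le u_0$ and large $N$, with $\mathcal R\le Cu^2N\delta^{r-2}=u^2o(1)$. In particular, $I(W_{u_0})$ stays bounded.

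Let $F$ be invariant and bounded together with its derivatives. Gaussian integration by parts and \eqref{stein} give, uniformly in $u\in(0,u_0]$,
\begin{align}\label{evol}
\begin{split}
\frac d{du}\E F(W_u)&=\frac1{2u}\E\big[\langle W_u,\nabla F(W_u)\rangle-\dv\nabla F(W_u)\big]\\
&=\E\big[\dot\cD_uF(W_u)\big]+o(1)\sup|\nabla F| ,
\end{split}
\end{align}
where $\dot\cD_u$ is the derivative of $\cD_u$ in $u$.

\subsubsection*{Step 2: The density of $W_u$ for fixed $u<1$}
Fix $s\in(0,1)$ and $\ell\ge1$. Let $\varphi$ be measurable and invariant with $|\varphi|\le1$, and put $F(x):=\E\varphi(\sqrt s\,x+\sqrt{1-s}\,G)$. With $q:=\sqrt{s/(1-s)}$, we have
\[
\cE F(x)=\E\big[\varphi(\sqrt s\,x+\sqrt{1-s}\,G)\,H(\cE^{(q)})\big],
\]
where $\cE^{(q)}$ arises from $\cE$ by replacing $\nabla$ with $q\nabla$. Thus $|\cE F|\le\|H(\cE^{(q)})\|_2$ and $|\nabla^kF|\le q^k\sqrt{k!}$. So the invariant functions $(\cD_s-\cD_u)^jF$ have gradients bounded independently of $N$ and $\varphi$. Consider
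\[
g(u):=\sum_{j<\ell}\frac1{j!}\E\big[(\cD_s-\cD_u)^jF(W_u)\big],\qquad 0\le u\le s .
\]
By \eqref{evol}, the derivative of this sum telescopes:
\[
g'(u)=\frac1{(\ell-1)!}\E\big[\dot\cD_u(\cD_s-\cD_u)^{\ell-1}F(W_u)\big]+o(1).
\]
Lemma \ref{wick} gives $|g'(u)|\le\epsilon_\ell+o(1)$, uniformly in $u$ and $\varphi$. Here $\epsilon_\ell:=b^\ell\sqrt{\ell!}/(\ell-1)!$, with $b$ independent of $\ell$ and $N$. At the endpoints,
\[
g(s)=\E\varphi(W_{s^2}),\qquad g(0)=\E\Big[\varphi(G)\sum_{j<\ell}\frac{H(\cD_{s^2}^j)}{j!}\Big].
\]
Let $p_u$ be the density of $W_u$ with respect to the law of $G$, and now take $u=s^2$. Both $p_u$ and $H(\cD_u^j)$ are invariant. Taking the supremum over $\varphi$ therefore yields
\[
\limsup_{N\to\infty}\E\Big|p_u(G)-\sum_{j<\ell}\frac{H(\cD_u^j)}{j!}\Big|\le\epsilon_\ell .
\]
By Lemma \ref{cyc}(c), the variance $\sum_ku^kk!|Q_k|^2$ of $H(\cD_u)$ tends to $\lambda_*(u)^2$. By Lemma \ref{wick}, the sum over $j$ converges in law, with bounded second moments, to the corresponding partial sum of the Hermite series of $\exp(\lambda_*(u)Z-\lambda_*(u)^2/2)$, where $Z\sim\mathcal N(0,1)$. Since $\epsilon_\ell\to0$ as $\ell\to\infty$, we conclude that
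\begin{align}\label{fixed}
\TV(W_u,G)\longrightarrow\tfrac12\E\big|e^{\lambda_*(u)Z-\lambda_*(u)^2/2}-1\big|=\erf\big(\lambda_*(u)/\sqrt8\big).
\end{align}

\subsubsection*{Step 3: The limit $u\to1$}
We use a standard rotation argument; compare \cite{Le}. Let $\alpha\in[0,\pi/2]$ satisfy $\cos^2\alpha=u/u_0$, and let $G'$ be an independent copy of $G$. Put $G_\tau:=G\cos\tau+G'\sin\tau$. Then $p_u(G)=\E[p_{u_0}(G_\alpha)\mid G]$, and $G_\tau$ and $\frac d{d\tau}G_\tau$ are independent standard Gaussian vectors. Integrating over $\tau\in[0,\alpha]$, we get
\[
\E|p_u(G)-p_{u_0}(G)|\le\alpha\,\E|\nabla p_{u_0}(G)|\le\alpha\,I(W_{u_0})^{1/2}=O(\sqrt{1-u}),
\]
uniformly in $N$. By Lemma \ref{reg}, $\TV(S,G)-\TV(W_{u_0},G)\to0$. Letting $u\to1$ in \eqref{fixed} proves the theorem in the first case.

\subsubsection*{Step 4: The case $\lambda\to\infty$}
Fix $\Lambda>0$ and choose $u=u(N)\in(0,1)$ with $\lambda(u)=\Lambda$. We have $\TV(S,G)\ge\TV(W_u,G)$. Replace the matrix $G$ in $W_u$ by an independent, equally weighted sum of the form \eqref{S} with sufficiently many terms. By Theorem \ref{T1}, this changes the law of $W_u$ by $o(1)$ in total variation. The new sum satisfies the hypothesis of Theorem \ref{T2}, and its parameter $\lambda$ is $\Lambda+o(1)$. By the first case, $\liminf\TV(S,G)\ge\erf(\Lambda/\sqrt8)$. As $\Lambda$ is arbitrary, $\TV(S,G)\to1$. \qed

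\subsection{Proof of Corollary \ref{C1}}
Under $\sigma_{n-1}$, we have $\E(\sum_i\theta_i^3)^2\le15/n^2$ and $\E\sum_i\theta_i^4\le3/n$. Markov's inequality gives $\sigma_{n-1}(\mathcal F)\ge1-\rho$. Since $m_2(A)\ge3/4$, we have $|\Tr A^3|\le C\Tr A^4$. So (a) follows from Theorem \ref{T1}.

For (b), we use Theorem \ref{T2} with $\kappa_k=\kappa_k(A)\sum_i\theta_i^k$. For equal weights and $n\asymp N^2$, only $k=3$ contributes to $\lambda$, by \eqref{kap}. For random weights, write $\theta$ as a normalized Gaussian vector. Then $n\sum_i\theta_i^3\to\sqrt{15}\,Z$ in law, $n\sum_i\theta_i^4\to3$ in probability, and $\max_i|\theta_i|\le n^{-1/3}$ with probability tending to one. By \eqref{kap}, the terms with $k\ge5$ are negligible for $n\asymp N$. \qed

\begin{rem}
Let $\|A\|$ be bounded and $\max_i|\theta_i|\le N^{-\varepsilon}$. Theorem \ref{T2} has two further consequences.
\begin{enumerate}
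\item[(a)] If $\kappa_4(A)$ stays away from zero, then $n\gg N$ is necessary for every such choice of weights, because $\sum_i\theta_i^4\ge1/n$.
\item[(b)] If $\kappa_3(A),\dots,\kappa_{k-1}(A)$ are $O(1/N)$ and $\kappa_k(A)$ stays away from zero, then the transition for equal weights takes place at $n\asymp N^{2/(k-2)}$.
\end{enumerate}
\end{rem}

\section{Weighted sums of free random variables: Proof of Corollary \ref{C2}}\label{s6}

Fix $\theta\in\mathcal F$, put $\eta:=m_4(\mu)/(\rho n)$, and let $n$ be large.

\subsubsection*{Step 1: Truncation}
Move the mass of each weighted summand outside $[-\frac1{200},\frac1{200}]$ to zero. The distance $\Delta$ is subadditive under $\boxplus$ \cite[Proposition 4.13]{BV}, so this costs at most $C\eta$. The first three moments of the $i$-th summand change by at most $Cm_4(\mu)\theta_i^4$. Now center the summands and rescale to total variance one. This is a shift by $O(\eta)$ and a dilation by $1+O(\eta)$, which changes the distance to $\omega$ by $O(\eta)$. It remains to consider centered measures $\nu_i$ on $[-\frac1{100},\frac1{100}]$ of total variance one with $|\sum_im_3(\nu_i)|+\sum_im_4(\nu_i)\le C\eta$.

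\subsubsection*{Step 2: The limit $N\to\infty$}
Let $\beta=2$. Choose matrices $A_i$ as in \eqref{S} with $\|A_i\|\le1/80$ whose spectral distributions tend to $\nu_i$. Take $r=4$, $M=\lceil2\log_2n\rceil$, and $t=n^{-2}$. For $n\ge n_{\rho,\mu}$ and large $N$, the sum $W:=W_{1-t}$ satisfies \eqref{H}. Bounding $\cK_3$ as in Section \ref{s4}, we get $I(W)^{1/2}\le CN\eta$ from \eqref{fisher}.

Fix $z=x+iy$ with $y>0$ and let $R(W):=(z-W)^{-1}$. We apply \eqref{dual} to the real and imaginary parts of $f:=R-\tr R$. Extending $\langle\cdot,\cdot\rangle$ and $\dv$ linearly, we have
\[
\langle W,f\rangle=N^2(z\tr R-1),\qquad \dv f=N^2(\tr R)^2-\tr R^2,
\]
and both parts of $f$ have squared norm at most $N^2|\Im\tr R|/y$. By asymptotic freeness \cite{V}, $\tr R$ converges in probability to $g(z)$. Here $g$ is the Cauchy transform of the law $\nu$ of $\sqrt{1-t}\,a+\sqrt t\,s$, where $a\sim\nu_1\boxplus\dots\boxplus\nu_n$ and $s\sim\omega$ are free. If $g_\omega$ is the Cauchy transform of $\omega$, it follows that
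\[
|g-g_\omega|\,|g-1/g_\omega|=|g^2-zg+1|\le C\eta\sqrt{|\Im g|/y}.
\]

\subsubsection*{Step 3: Conclusion}
For $|x|\le2$, we have $\Im(1/g_\omega)=\frac12\Im(z+\sqrt{z^2-4})\ge\frac12(y+\sqrt y)$. As $\Im g<0$, this gives $|g-1/g_\omega|\ge|\Im g|+\frac12(y+\sqrt y)$. Together with $|\Im g|\le1/y$, we obtain
\[
|g(z)-g_\omega(z)|\le C\eta\min\{y^{-3/4},y^{-2}\}.
\]
At points of continuity, $\nu((-\infty,x])=\frac12+\frac1\pi\int_0^\infty\Re g(x+iy)\,dy$, and likewise for $\omega$. So the two distribution functions differ by at most $C\eta$ on $(-2,2)$, and by monotonicity on $\mathbb R$. Removing the term $\sqrt t\,s$, of norm $2/n$, and the factor $\sqrt{1-t}$ changes the distance to $\omega$ by $O(1/n)$. \qed

\end{document}
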